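# Second-order soliton dynamics in the ABS nonlinear spinor model with external fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the soliton of the Alexeeva–Barashenkov–Saxena (ABS) spinor model in an analytic potential that varies on a long scale $1/\varepsilon$. Existing collective coordinates theories keep the soliton profile rigid. We include its deformation and obtain a relativistic Lagrangian with four explicit constants: the mass, the charge, the second moment of the charge, and a polarizability. We prove that exact solutions with suitably prepared initial data follow this Lagrangian for times $T/\varepsilon$, with an error $O(\varepsilon^3)$ in the position. The rigid theory has an error of order $\varepsilon$. The result holds for every $T$ and every admissible frequency, it assumes no stability of the soliton, and it also covers the Gross–Neveu equation. We further prove that the deformation always lowers the polarizability. Near the lower end of the ABS frequency range it reverses the predicted shift of the oscillation frequency in a harmonic trap.

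*Keywords:* solitons, collective coordinates, nonlinear Dirac equation, polarizability

## 1. Introduction

A soliton in a weak external field is a point particle only in the first approximation. It has a finite size, and the field deforms it. Both effects enter the equation of motion at the same order, but an ansatz with a rigid profile contains only the first.

We consider the spinor equations

$$
\begin{aligned}
i(u_t-u_x)+v+u^*v^2+b|v|^2u&=V(x)u,\\
i(v_t+v_x)+u+v^*u^2+b|u|^2v&=V(x)v,
\end{aligned}\qquad 0\le b\le1. \tag{1}
$$

The case $b=0$ is the ABS model [1], and $b=1$ is the Gross–Neveu equation.

Collective coordinates (CC) theories for the Gross–Neveu soliton were developed in [2, 3]. Mertens, Sánchez-Rey and Quintero [4] treated the ABS soliton. For both models their equation of motion follows from

$$
L_{CC}=-\frac M\gamma-\int\rho(y)\,V\!\left(q+\frac y\gamma\right)dy,\qquad \gamma=(1-\dot q^2)^{-1/2}, \tag{2}
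$$

where $M$ and $\rho$ are the mass and charge density of the soliton at rest. Mellado-Alcedo and Quintero [5] recovered this equation by the method of moments. These theories are supported by simulations and have no error estimate. Error estimates are known for Schrödinger solitons [6, 7] and Klein–Gordon–Maxwell solitons [8]. They use a coercive constrained energy, which the Dirac equation lacks.

Our goal is to find the correct second-order dynamics and to prove it. For $V(x)=\mathcal V(\varepsilon x)$ we show that (2) must be replaced by

$$
L=-\Big(M-\frac\alpha2V'(z)^2\Big)\sqrt{1-\dot z^2}-QV(z)-\frac I2V''(z),\qquad \alpha=\frac{QI}{M}-\Delta. \tag{3}
$$

Here $Q$ is the charge, $I$ is its second moment, and $\Delta>0$ is an explicit integral that measures the deformation. Thus the common form of the ABS and Gross–Neveu dynamics, observed in [4], survives at second order, but with a different Lagrangian. We know of no earlier determination of these terms for a Dirac soliton.

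Several of our tools are borrowed. Multipole expansions and worldline actions are standard for extended bodies [9, 10]. Approximate solutions in Fermi coordinates are corrected to exact ones in [11]. Exponential accuracy for analytic slow systems goes back to [12], and its derivation by truncation to [13]. We also use radar coordinates [14] and the Lyapunov–Perron and Birman–Schwinger methods.

Section 2 presents the soliton and its linearization. Section 3 rewrites (1) in a frame that moves with the soliton. Section 4 states the two theorems and derives the equation of motion and $\Delta$. Section 5 compares (2) with (3) for a ramp, a harmonic and a periodic potential. The Appendix contains the existence proofs.

## 2. Hamiltonian, conservation laws and solitary-wave solution

For a spinor $\psi(y)=(\psi_1,\psi_2)$ put $\rho=|\psi_1|^2+|\psi_2|^2$, $j=|\psi_2|^2-|\psi_1|^2$ and

$$
\mathcal H=\operatorname{Re}\big[i\psi_1^*\psi_{1,y}-i\psi_2^*\psi_{2,y}-2\psi_1\psi_2^*-(\psi_1\psi_2^*)^2\big]-b|\psi_1\psi_2|^2 .
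$$

The energy, its first moment and the momentum are

$$
H=\int\mathcal H\,dy,\qquad B=\int y\mathcal H\,dy,\qquad P=\int\operatorname{Im}(\psi^\dagger\psi_y)\,dy .
$$

Gradients refer to the real product $\langle\psi,\tilde\psi\rangle=2\operatorname{Re}\int\psi^\dagger\tilde\psi\,dy$. Then (1) reads $i\Psi_t=\nabla H(\Psi)+V\Psi$ for $\Psi=(u,v)$. With $\sigma_3=\operatorname{diag}(1,-1)$,

$$
\nabla B=y\nabla H+\tfrac i2\sigma_3\psi,\qquad
\langle\nabla B,-i\nabla H\rangle=-\tfrac12\langle\sigma_3\psi,\nabla H\rangle=P. \tag{4}
$$

In the last step the mass and quartic terms cancel between the two components.

Let $\sqrt{(1-b)/2}<\omega<1$ and $\kappa=\sqrt{1-\omega^2}$. The soliton at rest [1, 4] is $e^{-i\omega t}\varphi$, where $\nabla H(\varphi)=\omega\varphi$ and

$$
\varphi=\sqrt R\,(e^{i\theta},-e^{-i\theta}),\qquad
\theta=-\arctan\Big(\sqrt{\tfrac{1-\omega}{1+\omega}}\tanh\kappa y\Big),\qquad R=\frac{2h}{n}. \tag{5}
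$$

Here

$$
h=\cos2\theta-\omega=\frac{\kappa^2}{\omega+\cosh2\kappa y},\qquad n=b+\cos4\theta\ \ge\ n_0:=b+2\omega^2-1>0 .
$$

One has $\theta'=-h$ and $h'=2h\sin2\theta$. The charge, mass and second moment are

$$
Q=\int2R\,dy,\qquad M=H[\varphi]=\int2R\cos2\theta\,dy,\qquad I=\int2Ry^2dy .
$$

Since $Q=\int 4\,d\theta/n$ over the interval where $\cos2\theta>\omega$, we have $dQ/d\omega<0$. For the ABS model,

$$
Q=2\ln\frac{\omega+\kappa}{\omega-\kappa},\quad
M=\sqrt2\ln\frac{1+\sqrt2\kappa}{1-\sqrt2\kappa},\quad
I=\frac{Q}{12\kappa^2}\Big(\pi^2+\frac{Q^2}{16}+\frac{3M^2}{8}\Big). \tag{6}
$$

To obtain $I$, write

$$
2R=\frac{d}{dy}\ln\frac{\cosh(2\kappa y+Q/4)+\cosh(M/\sqrt8)}{\cosh(2\kappa y-Q/4)+\cosh(M/\sqrt8)}
$$

and factor the sums. This exhibits $2R$ as a multiple of $\operatorname{sech}^2\kappa y$ convolved with the sum of two boxes of half-width $Q/(8\kappa)$, centered at $\pm M/(4\sqrt2\kappa)$. The variances add.

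The soliton with position $z$, rapidity $\beta$ and $\gamma=\cosh\beta$ is

$$
e^{i\omega(x-z)\sinh\beta}\,e^{-\beta\sigma_3/2}\,\varphi\big(\gamma(x-z)\big). \tag{7}
$$

Let $\mathsf L=\nabla^2H(\varphi)-\omega$, and let $H^m_\mu$ be the Sobolev space with weight $\cosh\mu y$.

**Lemma 1.** *Let $0\le\mu<\kappa$. For each $f\in H^m_\mu$, the equation*

$$
\mathsf Lw+A\nabla B(\varphi)-\tilde\Omega\varphi+\Gamma i\varphi=f
$$

*has exactly one solution $(w,A,\tilde\Omega,\Gamma)\in H^{m+1}_\mu\times\mathbb R^3$ with prescribed values of $\langle\varphi,w\rangle$, $\langle\nabla B(\varphi),w\rangle$ and $\langle i\varphi,w\rangle$. The solution depends boundedly on the data, and $MA=-\langle f,\varphi_y\rangle$.*

*Proof.* The operator $\mathsf L$ is self-adjoint. The equation $\mathsf Lw=0$ is a real four-dimensional ODE whose limiting exponents are $\pm\kappa$, each double. Hence $\mathsf L$ is Fredholm of index zero in these spaces, and its kernel has dimension at most two. The kernel is therefore spanned by $i\varphi$ and $\varphi_y$.

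Among the pairings of $\nabla B(\varphi)$, $\varphi$, $i\varphi$ with the kernel, the only nonzero ones are $\langle\nabla B(\varphi),\varphi_y\rangle=-M$ and $\langle i\varphi,i\varphi\rangle=2Q$. So the solvability conditions fix $A$ and $\Gamma$. We may still add to $w$ a kernel element and $\tilde\Omega\,\partial_\omega\varphi$, because $\mathsf L\partial_\omega\varphi=\varphi$. The three prescribed values fix these terms, since $\langle\varphi,\partial_\omega\varphi\rangle=dQ/d\omega\ne0$. ∎

## 3. ABS spinor model with external fields

Let $(t_0(s),z(s))$ be a worldline with proper time $s$, rapidity $\beta$ and acceleration $a=d\beta/ds$. Introduce Fermi coordinates and a co-moving spinor by

$$
t=t_0(s)+y\sinh\beta,\qquad x=z(s)+y\cosh\beta,\qquad \Psi=e^{-i\chi}e^{-\beta\sigma_3/2}\psi . \tag{8}
$$

With $N=1+ay$ we have $N^{-1}\partial_s\pm\partial_y=e^{\pm\beta}(\partial_t\pm\partial_x)$. Choose the phase by

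$$
\chi_y=V(x)\sinh\beta,\qquad \chi_s(s,0)=\Omega(s)+V(z)\cosh\beta,
$$

where $\Omega$ is free. Then $\partial_y(\chi_s-NV\cosh\beta)=NE(x)$, where $E=-V'$ is the electric field. Equation (1) becomes

$$
i\psi_s=\nabla H+a\nabla B-(\Omega+\Phi)\psi,\qquad
\Phi=\int_0^y(1+ay')\,E(z+y'\cosh\beta)\,dy'. \tag{9}
$$

For localized solutions, (9) gives three balance laws:

$$
\rho_s+(Nj)_y=0,\qquad
\frac{dP}{ds}=-aH+\int\Phi_y\,\rho\,dy,\qquad
\frac{dB}{ds}=P+\int y\,\Phi_y\,j\,dy. \tag{10}
$$

The second follows by pairing (9) with $\psi_y$. The third follows from (4), because an infinitesimal phase rotation by $\Phi$ changes $\mathcal H$ by $\Phi_yj$.

## 4. Deformed ansatz and collective coordinates theory

From the profile (5) define

$$
g=\frac QM,\qquad \ell=1-\omega g=\frac1M\int2Rh\,dy>0,\qquad
K(y)=\int_0^y2R\,(\ell-gh)\,dy',\qquad G=-\frac Kh .
$$

The function $K$ is odd and vanishes at $\pm\infty$. By l'Hôpital's rule, $G\to G_\infty=2\ell/(\kappa n_0)$ as $y\to+\infty$. Put

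$$
\Delta=\frac{\ell^2}{n_0\kappa^3}+\int_0^\infty\Big[n_0G_\infty^2-nG^2+4\ell y\,(G_\infty-G)\Big]dy. \tag{11}
$$

The integrand is elementary. For the ABS model, with $c=\cos2\theta$ and $S=-\sin2\theta$,

$$
K=\ln\frac{c+S}{c-S}-\frac g{\sqrt2}\ln\frac{1+\sqrt2S}{1-\sqrt2S}.
$$

**Theorem 1.** *Let $0\le b\le1$ and $\sqrt{(1-b)/2}<\omega<1$. Let $V(x)=\mathcal V(\varepsilon x)$ with $\mathcal V$ real-analytic on $\mathbb R$. Fix $T>0$, $Z_0\in\mathbb R$ and $|v_0|<1$. Let $z(t)$ solve the Lagrange equation of (3) with $z(0)=Z_0/\varepsilon$ and $\dot z(0)=v_0$, and put $\gamma=(1-\dot z^2)^{-1/2}$.*

*For all small $\varepsilon>0$, equation (1) has a solution $\Psi\in C([-T/\varepsilon,T/\varepsilon];H^1)$, compactly supported in $x$, with the following properties uniformly in $t$.*

*(i) Up to a time-dependent phase, $\Psi(t)$ lies within $O(\varepsilon)$, in $L^2\cap L^\infty$, of the soliton (7) with position $z(t)$ and velocity $\dot z(t)$.*

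*(ii) Its center of charge $q=\int x|\Psi|^2dx\big/\int|\Psi|^2dx$ satisfies*

$$
q(t)=z(t)-\frac{V'(z)}{\gamma}\Big(\frac\alpha Q-\frac{I}{2M\gamma^2}\Big)+O(\varepsilon^3). \tag{12}
$$

**Theorem 2.** *For all such $b$ and $\omega$ we have $\Delta\ge\ell^2/(n_0\kappa^3)>0$. As $\omega\to1$,*

$$
\Delta\sim\frac{(15+\pi^2)\,\kappa}{27(1+b)} .
$$

*In the ABS model, $\alpha\to+\infty$ as $\omega\to1$ and $\alpha\to-\infty$ as $\omega\to1/\sqrt2$.*

### 4.1 The ansatz

We let the profile depend on the slow time $\sigma=\varepsilon s$. Its charge, position and phase are fixed by

$$
\int\rho\,dy=Q,\qquad B[\psi]=\frac I2E(z),\qquad \langle i\varphi,\psi\rangle=0. \tag{13}
$$

The second condition defines the worldline. Its right-hand side is chosen so that the equation of motion takes the form (3).

Let $J$ be a compact interval of $\sigma$ on which the Newtonian trajectory $Ma=QE$, with the data of Theorem 1, covers $|\varepsilon t|\le T+3$. Fix $0<\mu<\kappa$.

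**Proposition 1.** *For every sufficiently small $\delta>0$ there is $c_0>0$ with the following property. For small $\varepsilon$ there exist a worldline with the data of Theorem 1, a frequency $\Omega$ and a profile $\psi$, defined for $\sigma\in J$, such that:*

*(a) Conditions (13) hold. Equation (9) holds on $|y|\le\delta/\varepsilon$ up to $O(e^{-c_0/\varepsilon})$ in $H^2_\mu$, also after differentiation in $\sigma$.*

*(b) The profile has a full asymptotic expansion $\psi\sim\varphi+\varepsilon w_0+\varepsilon^2w_1+\dots$ in $H^3_\mu$. The functions $a/\varepsilon$, $\beta$, $\varepsilon z$ and $\Omega=\omega+O(\varepsilon^2)$ have full expansions in even powers of $\varepsilon$. All expansions may be differentiated in $\sigma$, and they solve (9) and (13) as formal series.*

*(c) The series for $\psi$ is invariant under $\varepsilon\to-\varepsilon$, $\psi(y)\to\psi(-y)^*$.*

This is proved in Appendix A. Appendix B proves the next statement.

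**Proposition 2.** *Cut off $\psi$ smoothly in $\delta/2\le\varepsilon|y|\le\delta$, and let $\Psi_{\rm app}$ be the resulting field (8). For $|t|\le T/\varepsilon$, equation (1) has a compactly supported solution in $C_tH^1$ whose distance from $\Psi_{\rm app}$ in $L^2\cap L^\infty$ is exponentially small in $1/\varepsilon$.*

It therefore suffices to verify Theorem 1 for $\Psi_{\rm app}$, and we may calculate with the formal series.

### 4.2 The equation of motion

Below, $E=O(\varepsilon)$, $E'=O(\varepsilon^2)$ and $E''=O(\varepsilon^3)$ are evaluated at $z$. The first-order terms of (9) and (13) give

$$
\varepsilon\,\mathsf Lw_0=E\,y\varphi-a\nabla B(\varphi),\qquad \varepsilon\langle\nabla B(\varphi),w_0\rangle=\tfrac I2E .
$$

Pairing the first equation with $\varphi_y$ gives $a=gE$ at leading order. The source $f_*=y\varphi-g\nabla B(\varphi)$ is orthogonal to $\ker\mathsf L$, so there is $w_*$ with $\mathsf Lw_*=f_*$. Modulo the kernel, $\varepsilon w_0=Ew_*$. Section 4.3 shows that

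$$
\langle f_*,w_*\rangle=-\Delta. \tag{14}
$$

The charge is fixed and $\varphi$ is a critical point of $H-\omega\int\rho$. Also $y\varphi=f_*+g\nabla B(\varphi)$. Hence the energy and the dipole moment are

$$
H=M-\tfrac12\Delta E^2+O(\varepsilon^3),\qquad
d:=\int y\rho\,dy=\big(\tfrac12gI-\Delta\big)E+O(\varepsilon^2). \tag{15}
$$

Since $\rho_s=O(\varepsilon^2)$, the first law in (10) gives $j=O(\varepsilon^2)$. The third law and (13) then give $P=\frac I2\,dE/ds+O(\varepsilon^3)$. Each derivative in $s$ gains a factor $\varepsilon$, so

$$
\frac{dP}{ds}=\frac I2\big[(\gamma^2-1)E''+a\gamma E'\big]+O(\varepsilon^4).
$$

Taylor expansion of the force gives

$$
\int\Phi_y\,\rho\,dy=QE+(aE+\gamma E')\,d+I\big(a\gamma E'+\tfrac12\gamma^2E''\big)+O(\varepsilon^4).
$$

Insert these expressions and (15) into the second law of (10), and use $a=gE$ in the terms of third order. With $\alpha=gI-\Delta$ we obtain

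$$
\Big(M-\frac\alpha2E^2\Big)a=QE+\frac I2E''+\alpha\gamma EE'+O(\varepsilon^5). \tag{16}
$$

The calculation gives a remainder $O(\varepsilon^4)$. It improves to $O(\varepsilon^5)$ because both sides are odd in $\varepsilon$, by Proposition 1(b).

Since $a=d(\gamma\dot z)/dt$, equation (16) without its remainder is the Lagrange equation of (3). In the variables $(\varepsilon t,\varepsilon z,\beta)$ the remainder is $O(\varepsilon^4)$ and the time interval is bounded. By Gronwall's inequality, the worldline is within $O(\varepsilon^3)$ of the trajectory in Theorem 1.

It remains to return to the laboratory frame. On a line $t=\text{const}$, equation (8) gives $ds/dy=-\tanh\beta/N$ and $dx/dy=1/\cosh\beta$. Consequently

$$
x-z=\frac y\gamma+\frac{a\dot z^2}{2\gamma}y^2+O(\varepsilon^2|y|^3),\qquad
\chi=\chi|_{y=0}-\omega\dot z\,y+O\big(\varepsilon(|y|+y^2)\big).
$$

Together with $\psi=\varphi+O(\varepsilon)$, this proves (i).

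On the same line, $|\Psi|^2dx=(\rho+j\tanh\beta)\,dy$. Both $j$ and $\rho_s$ are $O(\varepsilon^2)$, so

$$
Q(q-z)=\gamma^{-1}\big(d+\tfrac12Ia\dot z^2\big)+O(\varepsilon^2).
$$

By Proposition 1(b) and (c), the series for $q-z$ is odd in $\varepsilon$, as the substitution $y\to-y$ shows. The remainder is thus $O(\varepsilon^3)$. Substituting (15), $a=gE$ and $\dot z^2=1-\gamma^{-2}$ gives (12).

### 4.3 The polarizability

*Proof of (14).* The map $(\psi_1,\psi_2)\mapsto-(\psi_2^*,\psi_1^*)$ fixes $\varphi$ and preserves $\rho$ and $\mathcal H$. We may therefore take $w_*$ in its fixed subspace. There $\psi=\sqrt R\,(e^{i\theta},-e^{-i\theta})$, with

$$
\rho=2R,\qquad \mathcal H=2R(\cos2\theta-\theta')-R^2n .
$$

Let $(R_1,\theta_1)$ represent $w_*$ in these variables. The equation $\mathsf Lw_*=f_*$ is the linearization at $\lambda=0$ of the Euler–Lagrange equations of $\int[(1+\lambda gy)\mathcal H-(\omega+\lambda y)\rho]\,dy$. Up to $O(\lambda^2)$, these are

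$$
\theta'=\cos2\theta-\omega-Rn-\lambda\ell y,\qquad
R'=2R\sin2\theta+\tfrac12R^2\frac{dn}{d\theta}-\lambda gR. \tag{17}
$$

The linearized system is trace-free, and $(R',-h)$ solves its homogeneous part. The Wronskian therefore obeys

$$
(hR_1+R'\theta_1)'=-ghR-\ell yR'.
$$

Put $W=\ell yR-K/2$, so that $W'=\ell yR'+ghR$. Decay at infinity gives

$$
hR_1+R'\theta_1=-W .
$$

Use this to eliminate $R_1$ from the linearization of the first equation in (17). The result is

$$
\theta_1'=2\theta_1\sin2\theta+\ell y-\frac KR,\qquad\text{that is,}\qquad
\Big(\frac{\theta_1}h\Big)'=\frac{\ell y-K/R}{h}. \tag{18}
$$

In particular $\theta_1$ is even and $R_1$ is odd.

The first variation of $\mathcal H-\omega\rho$ at the soliton is $-2(R\theta_1)'$. Hence

$$
\langle f_*,w_*\rangle=2\int(\ell yR_1-gR\theta_1)\,dy .
$$

By the Wronskian relation and (18), the integrand equals

$$
-\frac{\ell yW+W'\theta_1}{h}=\ell yG+\frac{nG^2}4-\Big(\frac{W\theta_1}h\Big)'.
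$$

As $y\to+\infty$ we have $\sin2\theta\to-\kappa$. Up to exponentially small terms, (18) and the definition of $W$ give

$$
\theta_1=\frac{\ell}{2\kappa}\Big(y+\frac1{2\kappa}\Big),\qquad
\frac Wh=\frac{2\ell}{n_0}\Big(y+\frac1{2\kappa}\Big).
$$

To the same accuracy,

$$
\frac{4W\theta_1}{h}=\frac{\ell^2}{n_0\kappa^3}+\int_0^y(n_0G_\infty^2+4\ell y'G_\infty)\,dy'.
$$

Integrating over $[-y,y]$ and letting $y\to\infty$ gives (14), with $\Delta$ as in (11). This completes the proof of Theorem 1. ∎

*Proof of Theorem 2.* Let $y\ge0$, $c=\cos2\theta$ and $S=-\sin2\theta\ge0$. Since $h$ decreases, $K'$ changes sign once, from negative to positive. As $K(0)=K(\infty)=0$, we have $G\ge0$.

Consider $\Xi=K+G_\infty h\sqrt{n_0/n}$. Using $h'=-2Sh$ and $n=2c^2+b-1$, we find

$$
\Xi'=\frac{4\ell h}{n}\left[1-\frac{gh}\ell-\frac S\kappa\cdot\frac{2\omega c+b-1}{\sqrt{nn_0}}\right].
$$

The last fraction is at least one, because its numerator is at least $n_0$ and

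$$
(2\omega c+b-1)^2-nn_0=2(1-b)h^2\ge0 .
$$

Next, $\ell/g=Q^{-1}\int2Rh\,dy\le\max h=1-\omega$. Also $(1-c)/S=\tan|\theta|\le(1-\omega)/\kappa$ for $y>0$. Therefore

$$
1-\frac{gh}\ell\le\frac{1-c}{1-\omega}\le\frac S\kappa .
$$

Thus $\Xi'\le0$, and $\Xi\ge\Xi(\infty)=0$. This means $0\le\sqrt n\,G\le\sqrt{n_0}\,G_\infty$, which also gives $G\le G_\infty$. The integrand in (11) is therefore nonnegative, and the lower bound follows.

For $\omega\to1$ use the variable $\tau=\tanh\kappa y$. The functions $\ell/\kappa^2$, $n$ and $G/\kappa$ are analytic in $(\tau,\kappa^2)$ near $[0,1]\times\{0\}$. At $\kappa=0$ they equal $1/3$, $1+b$ and $2\tau/(3(1+b))$. The integrand in (11) is thus $O(\kappa^2(1+\kappa y)(1-\tau))$, and dominated convergence gives

$$
\frac{(1+b)\Delta}{\kappa}\to\frac19+\frac49+\frac89\int_0^\infty X(1-\tanh X)\,dX=\frac{15+\pi^2}{27}.
$$

Now let $b=0$. By (6), $gI\sim\pi^2/(3\kappa)$ as $\omega\to1$, so $\alpha\to+\infty$. As $\omega\to1/\sqrt2$, formula (6) gives $M-\omega Q\to\sqrt2\ln2$, $M=O(|\ln n_0|)$ and $gI=O(|\ln n_0|^3)$. The lower bound on $\Delta$ is then at least a constant times $1/(n_0\ln^2n_0)$. Hence $\alpha\to-\infty$. ∎

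## 5. Collective coordinates theory compared to exact solutions

Theorem 1 applies to the three potentials of [4].

### 5.1 Ramp with negative slope

Let $V=-V_1x$, with $\varepsilon=V_1$. Equation (3) gives hyperbolic motion with acceleration

$$
a=\frac{QV_1}{M-\alpha V_1^2/2},
$$

whereas (2) gives $a=QV_1/M$. For a start from rest, $z-z(0)=(\sqrt{1+a^2t^2}-1)/a$. Let $q_{CC}$ be the trajectory of (2) that starts from rest at $q(0)$. Then (12) yields

$$
q-q_{CC}=\frac{V_1}{2Q}\Big[\alpha\big(\gamma^{-1}-1\big)-\frac{QI}M\big(\gamma^{-3}-1\big)\Big]+O(V_1^3).
$$

The bracket does not vanish identically, because $I>0$. Other initial data for $q_{CC}$ cannot remove it, since at this order they only add a combination of $1$ and $\dot z$. So at every frequency the error of (2) is exactly of order $\varepsilon$, while that of (3) and (12) is $O(\varepsilon^3)$.

### 5.2 Harmonic potential

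Let $V=V_2x^2/2$, with $\varepsilon=\sqrt{V_2}$. The correction in (12) vanishes at $z=0$, so $q$ and $z$ cross the center at the same times, up to $O(\varepsilon^3)$. In the limit of small amplitude, (3) gives the frequency

$$
\nu^2=\frac{QV_2-\alpha V_2^2}{M}.
$$

The value found in [4] is $\nu_{CC}^2=QV_2/(M+V_2I)$. Hence

$$
\nu^2-\nu_{CC}^2=\frac{\Delta}{M}V_2^2+O(V_2^3).
$$

By Theorem 2, the mass correction $V_2I$ of the rigid theory is too large for every $\omega$, in both models.

As $\omega\to1$ the ratio $\Delta/(gI)$ tends to zero, and the rigid value becomes accurate. For ABS solitons with $\omega$ close to $1/\sqrt2$, however, $\alpha<0$. These solitons oscillate faster than a point particle with the same charge and mass, whereas the rigid theory predicts that they oscillate more slowly.

### 5.3 Periodic potential

Let $V=-V_0\cos kx$, with $V_0>0$ fixed and $\varepsilon=k$. The conserved energy of (3) is

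$$
\gamma\Big(M-\tfrac12\alpha V_0^2k^2\sin^2kz\Big)-V_0\Big(Q-\tfrac12Ik^2\Big)\cos kz .
$$

A trajectory that starts at the bottom of a well crosses the barrier when its Lorentz factor exceeds

$$
\gamma_c=1+\frac{V_0(2Q-Ik^2)}{M}.
$$

The polarizability does not enter here, because the field vanishes at both extrema of $V$. The nonrelativistic limit of $\gamma_c$ agrees with the critical velocity of [4] through order $k^2$. The polarizability does enter the frequency of small oscillations:

$$
\nu^2=\frac{V_0k^2}{M}\Big(Q-\tfrac12Ik^2-\alpha V_0k^2\Big).
$$

## 6. Summary

We have derived the second-order equation of motion of ABS and Gross–Neveu solitons in slowly varying analytic potentials. Exact solutions follow it for times $T/\varepsilon$, with arbitrary $T$, and their position is determined up to $O(\varepsilon^3)$. The two models share the Lagrangian (3) and differ only in four constants. The rigid ansatz misses the always positive constant $\Delta$, and it also gives the wrong velocity dependence at second order.

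The solutions have prepared initial data, which lie within $O(\varepsilon)$ of the boosted soliton. We make no claim about all nearby data, since that would require stability of the soliton. The error constants depend on $\omega$, $T$, $\mathcal V$ and the initial position and velocity.

## 7. Appendix

### A. Proof of Proposition 1

**Scaled problem.** Put $a=\varepsilon A$, $Z=\varepsilon z$, $\psi=\varphi+\varepsilon w$, $\Omega=\omega+\varepsilon\tilde\Omega$ and $\mathcal E=-\mathcal V'$. The function $A(\sigma)$ determines $\beta$ and $Z$ through $\beta_\sigma=A$, $Z_\sigma=\sinh\beta$ and the initial data. Moreover $\Phi=F(\sigma,\varepsilon y)$, where

$$
F(\sigma,r)=\int_0^r(1+Ar')\,\mathcal E(Z+r'\cosh\beta)\,dr'.
$$

We add a real unknown $\Gamma(\sigma)$ and consider

$$
\nabla H+\varepsilon A\nabla B-(\Omega+F)\psi-i\varepsilon\psi_\sigma+i\varepsilon\Gamma\psi=0 \tag{19}
$$

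together with (13). Divide all equations by $\varepsilon$, and write $\xi=(w,A,\tilde\Omega,\Gamma)$. At $\varepsilon=0$ the system, denoted $\mathfrak F_0(\xi)=0$, is that of Lemma 1 with $f=\mathcal E(Z)y\varphi$ and prescribed values $0$, $\frac I2\mathcal E(Z)$, $0$. It reduces to $MA=Q\mathcal E(Z)$. Let $\xi_0$ be its solution.

**Function space.** Choose an ellipse around $J$ so thin that $\xi_0$ is holomorphic near its closure and $\mathcal E$ is holomorphic near the image of this closure under $Z$. Map the ellipse onto the unit disc by a conformal map $\zeta(\sigma)$ that is real on $J$. This map extends across the boundary.

For a real Banach space $X$, let $\mathcal A(X)$ consist of the series $\sum x_m\zeta^m$ with $x_m\in X$ and $\sum\|x_m\|<\infty$. Products and integration in $\sigma$ are bounded in these spaces. Functions holomorphic near the closed ellipse have geometrically decaying coefficients.

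Regard $\mathfrak F_0$ as a map from a ball around $\xi_0$ in $\mathcal A(H^3_\mu\times\mathbb R^3)$ to $\mathcal A(H^2_\mu\times\mathbb R^3)$. Taylor expansion of $\mathcal E$ shows that it is smooth. Its derivative at $\xi_0$ is invertible. Indeed, Lemma 1 reduces the inversion to the linearized Newton equation with zero initial data. Variation of constants solves this equation boundedly in $\mathcal A$.

**Truncation.** Two operators in (19) are unbounded on these spaces, and we replace them.

- Replace $\partial_\sigma$ by $D$, which discards the terms of degree above $\delta/\varepsilon$ and then differentiates. Then $\|\varepsilon D\|\le C\delta$. Since $\max_J|\zeta|<1$, the difference $(\partial_\sigma-D)w$ and its derivatives are $O(e^{-c_0/\varepsilon})\|w\|$ on $J$.
- Let $Y(y)=(\delta/\varepsilon)Y_*(\varepsilon y/\delta)$, where $Y_*$ is smooth and odd, $Y_*(r)=r$ for $|r|\le1$, and $Y_*=\pm2$ for large $|r|$. In (19), replace $B$ by $\int Y\mathcal H\,dy$ and $F(\sigma,\varepsilon y)$ by $F(\sigma,\varepsilon Y)$.

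Call the resulting map $\mathfrak F_\varepsilon$.

**Contraction.** We have $F=\mathcal E(Z)r+\sum_{m\ge2}F_mr^m$. The $\mathcal A$-norms of $F_m$ and their Lipschitz constants in $A$ are at most $C^m$. The difference $\mathfrak F_\varepsilon-\mathfrak F_0$ thus consists of three kinds of terms.

1. Terms acting on $w$ with a factor $\varepsilon Y$, $F(\sigma,\varepsilon Y)$ or $\varepsilon D$ have Lipschitz constant $O(\delta+\varepsilon)$.
2. Terms in which $Y-y$ or $Y'-1$ multiplies the soliton are exponentially small, because $\mu<\kappa$.
3. All other terms are $O(\varepsilon)$, together with their Lipschitz constants. This includes $\varepsilon^{-1}[F(\sigma,\varepsilon Y)-\varepsilon Y\mathcal E]\varphi$.

Also $\mathfrak F_\varepsilon(\xi_0)=O(\varepsilon)$. This holds because $\xi_0$ is holomorphic in a larger domain and decays at every rate below $\kappa$.

Choose the ball small, then $\delta$, then $\varepsilon$. The contraction principle gives a zero $\xi_\varepsilon$ of $\mathfrak F_\varepsilon$, and

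$$
\|\xi-\xi_\varepsilon\|\le C\|\mathfrak F_\varepsilon(\xi)\|\quad\text{throughout the ball.} \tag{20}
$$

**Residual.** Pair the truncated equation with $i\psi$. The gradients of phase-invariant functionals drop out. Since the charge is constant,

$$
2Q\Gamma=\langle D\psi,\psi\rangle=\langle(D-\partial_\sigma)\psi,\psi\rangle .
$$

Thus $\Gamma$ and its derivatives are exponentially small on $J$. As $Y=y$ for $|y|\le\delta/\varepsilon$, this proves (a).

**Expansion and parity.** The untruncated system has a unique formal solution $\sum\varepsilon^m\xi_m$, because each order is a linear problem for the derivative of $\mathfrak F_0$ at $\xi_0$. By induction, each $\xi_m$ is holomorphic near the closed ellipse, smooth in $y$, and decays at every rate below $\kappa$. Truncation therefore has an exponentially small effect on each partial sum. By (20), the series is asymptotic to $\xi_\varepsilon$. In particular, the series for $\Gamma$ vanishes.

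Finally, $\psi(y)\to\psi(-y)^*$ fixes $\varphi$, preserves $H$ and the charge, and reverses the signs of $B$ and $i$. Combined with $\varepsilon\to-\varepsilon$, it preserves (13) and (19), with $A$, $\Omega$ and $\Gamma$ unchanged. Uniqueness of the formal solution gives the parity statements in (b) and (c). ∎

### B. Proof of Proposition 2

**Radar coordinates.** Replace $\mathcal V$ by a smooth compactly supported function that agrees with it on a large interval. The last step undoes this change. Keep $\beta$ and $\Omega$ where $|\varepsilon t_0|\le T+2$. Extend them to all $\sigma$ so that $\beta$ has compact support, $\Omega-\omega=O(\varepsilon)$, and the $\sigma$-derivatives are uniformly bounded.

Define new global coordinates $(s,y)$ by

$$
t\pm x=X_\pm(s\pm y),\qquad X_\pm(s)=t_0(s)\pm z(s),\qquad X_\pm'=e^{\pm\beta}.
$$

They are uniformly bi-Lipschitz. The strip $|\varepsilon t|\le T$ lies in a strip $|\varepsilon s|\le S_1$, with $S_1$ independent of $\varepsilon$. Put

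$$
u=(X_+')^{-1/2}e^{-i\tilde\chi}\psi_1,\qquad v=(X_-')^{-1/2}e^{-i\tilde\chi}\psi_2,\qquad
\tilde\chi=\chi(s,0)+Y(y)V(z)\sinh\beta .
$$

The derivative terms and the cubic terms of (1) keep their form. The mass becomes $(X_+'X_-')^{1/2}$, which equals one at $y=0$. The potentials become $X_\mp'V-(\tilde\chi_s\mp\tilde\chi_y)$, and both equal $-\Omega$ at $y=0$. Hence

$$
i\psi_s=\nabla H(\psi)-\omega\psi+\mathsf M(s,y)\psi, \tag{21}
$$

where $\mathsf M$ is a bounded Hermitian matrix with $|\mathsf M|\le C\varepsilon\langle y\rangle$ and $|\mathsf M_y|\le C\varepsilon$. Here $\langle y\rangle=\sqrt{1+y^2}$.

On the support of $\Psi_{\rm app}$, the two coordinate systems and the two phases differ by $O(\varepsilon y^2)$. Their derivatives and the boost factors differ by $O(\varepsilon|y|)$. Since the profile decays exponentially, $\Psi_{\rm app}$ becomes a spinor $\psi_{\rm app}=\varphi+O(\varepsilon)$ in $W^{1,\infty}$. Its residual in (21) is $O(e^{-c_1/\varepsilon})$ in $H^1$, for some $c_1>0$.

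**Lemma 2.** *Let $\eta>0$ lie outside a certain countable set. For small $\varepsilon$, the equation $w_s+i(\mathsf L+\mathsf M)w=f$ on $\mathbb R^2$ has a solution, linear in $f$, with*

$$
|||w|||:=\|e^{-\eta s}w\|_{L^2_sH^1\cap L^\infty_sH^1}\le C_\eta\|e^{-\eta s}f\|_{L^2_sH^1}.
$$

No initial condition is imposed. In effect, the modes that grow faster than $e^{\eta s}$ are integrated backward in time.

*Proof.* Write $-i\mathsf L=\mathsf D+\mathsf P$. Here $\mathsf D=\sigma_3\partial_y+i\sigma_1+i\omega$ is skew-adjoint, $\sigma_1$ exchanges the two components, and $\mathsf P(y)$ is an exponentially decaying real-linear matrix. We regard these as real $4\times4$ operators and complexify. Since $\mathsf P$ is relatively compact, $(\lambda+i\mathsf L)^{-1}$ is meromorphic in $\operatorname{Re}\lambda>0$. Choose $\eta$ so that no pole has real part $\eta$.

The resolvent is uniformly bounded on this line. To see this for large $|\lambda|$, split $i\sigma_1+i\omega+\mathsf P$ into its block-diagonal part $\mathsf C_d$ and off-diagonal part $\mathsf C_o$, with respect to $\sigma_3$. The substitution $w=(1+\mathsf C_o/2\lambda)\tilde w$ turns $(\lambda+i\mathsf L)w=f$ into

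$$
\tilde w_y=\sigma_3(\lambda-\mathsf C_d)\tilde w+O(|\lambda|^{-1})\tilde w+O(|f|).
$$

The matrix $\mathsf C_d$ is a constant skew matrix plus an integrable one. Each decoupled block therefore has a Green function bounded by $Ce^{-\eta|y-y'|}$, and the $O(|\lambda|^{-1})$ term is absorbed. By Plancherel's theorem, $\mathsf T_0=\partial_s+\eta+i\mathsf L$ has a bounded inverse on $L^2(\mathbb R^2)$.

Let $\mathsf G_{\mathsf M}$ be the retarded inverse of $\partial_s+\eta-\mathsf D+i\mathsf M$. Its norm is at most $1/\eta$, since the evolution without $\eta$ is unitary. The commutator $[\mathsf D,\langle y\rangle]$ is bounded, so $\|\langle y\rangle^{-1}e^{s\mathsf D}\langle y\rangle\|\le1+C|s|$. Consequently

$$
\|\mathsf P(\mathsf G_{\mathsf M}-\mathsf G_0)\|
\le\|\mathsf P\langle y\rangle\|\,\|\langle y\rangle^{-1}\mathsf G_0\langle y\rangle\|\,\|\langle y\rangle^{-1}\mathsf M\|\,\|\mathsf G_{\mathsf M}\|\le C_\eta\varepsilon .
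$$

The operator $1-\mathsf P\mathsf G_0$ has the bounded inverse $1+\mathsf P\mathsf T_0^{-1}$. Hence $1-\mathsf P\mathsf G_{\mathsf M}$ is uniformly invertible for small $\varepsilon$. So is

$$
\mathsf T_0+i\mathsf M=(1-\mathsf P\mathsf G_{\mathsf M})\mathsf G_{\mathsf M}^{-1}.
$$

This is the $L^2$ estimate for $e^{-\eta s}w$. Difference quotients in $y$ give the $L^2_sH^1$ estimate, because $\mathsf P_y$ and $\mathsf M_y$ are bounded. The energy inequality then gives the $L^\infty_sH^1$ estimate. ∎

**Nonlinear correction.** Let $\psi_b=\psi_{\rm app}$ where $|\varepsilon t_0(s)|\le T+1$, and let $r$ be its residual there. For all other $s$, let $r=0$ and let $\psi_b$ be $\varphi$ cut off to $|\varepsilon y|\le\delta$. Consider

$$
iw_s-(\mathsf L+\mathsf M)w=\mathbf 1_{|\varepsilon s|\le S_1}\big[\nabla H(\psi_b+w)-\nabla H(\psi_b)-\nabla^2H(\varphi)w\big]-r. \tag{22}
$$

The bracket contains no derivatives, and $H^1(\mathbb R)$ is an algebra. Choose an admissible $\eta<c_1/(8S_1)$.

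In the norms of Lemma 2, $r$ is $O(e^{-3c_1/(4\varepsilon)})$. On the ball $|||w|||\le e^{-c_1/(2\varepsilon)}$, the first term on the right of (22) vanishes at $w=0$ and has Lipschitz constant

$$
O\big(\varepsilon+e^{\eta S_1/\varepsilon}e^{-c_1/(2\varepsilon)}\big)=o(1).
$$

The contraction principle therefore gives a solution $w$ in this ball. It is exponentially small in $H^1$ for $|\varepsilon s|\le S_1$.

In this strip, $\psi_b+w$ solves (21) except where both $|\varepsilon y|\le C\delta$ and $|\varepsilon t_0(s)|\ge T+1$. For small $\delta$, that set does not meet $|\varepsilon t|\le T$. We have thus found an exact solution $\Psi$ for $|\varepsilon t|\le T$. The difference $\Psi-\Psi_{\rm app}$ is exponentially small in $L^\infty$. By (22), it is also exponentially small in the space-time $H^1$ norm, and hence in $L^\infty_tL^2_x$.

**Compact support.** By Fubini's theorem, the difference is exponentially small in $H^1(\mathbb R)$ at some time $t_*$. Cut off $\Psi(t_*)$ in $X_1\le|\varepsilon x|\le X_1+1$, where $X_1$ is so large that $\Psi_{\rm app}=0$ for $|\varepsilon x|\ge X_1-4T$. Solve (1) with these data.

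By finite propagation speed, the new solution equals $\Psi$ for $|\varepsilon x|\le X_1-2T$. Elsewhere it depends only on exponentially small data. It remains exponentially small there, by Gronwall's inequality in $H^1$, because $V'=O(\varepsilon)$ and the nonlinearity is cubic. The solution is thus bounded, and $H^1$ regularity persists on the whole time interval.

Its support lies in $|\varepsilon x|\le X_1+1+2T$. We may assume that $\mathcal V$ was not modified on this interval, so it solves the original equation. ∎

## References

[1] N. V. Alexeeva, I. V. Barashenkov and A. Saxena, Spinor solitons and their PT-symmetric offspring, *Ann. Phys.* **403** (2019) 198.

[2] Y. Nogami, F. M. Toyama and Z. Zhao, Nonlinear Dirac soliton in an external field, *J. Phys. A* **28** (1995) 1413.

[3] F. G. Mertens, N. R. Quintero, F. Cooper, A. Khare and A. Saxena, Nonlinear Dirac equation solitary waves in external fields, *Phys. Rev. E* **86** (2012) 046602.

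[4] F. G. Mertens, B. Sánchez-Rey and N. R. Quintero, Soliton dynamics in the ABS nonlinear spinor model with external fields, arXiv:2601.13783.

[5] D. Mellado-Alcedo and N. R. Quintero, Stability of nonlinear Dirac solitons under the action of external potential, arXiv:2512.18284.

[6] J. Fröhlich, S. Gustafson, B. L. G. Jonsson and I. M. Sigal, Solitary wave dynamics in an external potential, arXiv:math-ph/0309053.

[7] J. Holmer and M. Zworski, Soliton interaction with slowly varying potentials, arXiv:0709.0478.

[8] E. Long and D. Stuart, Effective dynamics for solitons in the nonlinear Klein–Gordon–Maxwell system and the Lorentz force law, arXiv:0905.0982.

[9] W. G. Dixon, Dynamics of extended bodies in general relativity I, *Proc. R. Soc. A* **314** (1970) 499.

[10] W. D. Goldberger and I. Z. Rothstein, An effective field theory of gravity for extended objects, *Phys. Rev. D* **73** (2006) 104029.

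[11] M. del Pino, R. Jerrard and M. Musso, Interface dynamics in semilinear wave equations, arXiv:1808.02471.

[12] A. I. Neishtadt, The separation of motions in systems with rapidly rotating phase, *J. Appl. Math. Mech.* **48** (1984) 133.

[13] K. Matthies, Time-averaging under fast periodic forcing of parabolic partial differential equations: exponential estimates, *J. Differential Equations* **174** (2001) 133.

[14] C. E. Dolby and S. F. Gull, On radar time and the twin "paradox", *Am. J. Phys.* **69** (2001) 1257.
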